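\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\newcommand{\sO}{\mathscr O}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bR}{\mathbf R}
\newcommand{\DB}[1]{\underline{\Omega}^0_{#1}}
\newcommand{\Db}{D^b_{\mathrm{coh}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\begin{document}

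\title{A short proof that Du Bois singularities deform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kov\'acs and Schwede proved that a complex scheme is Du Bois near any Cartier
divisor that is Du Bois. We give a shorter proof, which uses neither cyclic covers
nor Hodge modules. The homotopy kernel of $\sO_X\to\DB X$ maps to $\sO_X$ by a
morphism that is divisible by a local equation of the divisor. The Hodge theory of a
general hypersurface section shows that this morphism is surjective on
$\Ext$ sheaves, so the kernel vanishes by Nakayama's lemma. A variant of the
argument shows that the Du Bois property descends along morphisms of finite flat
dimension.
\end{abstract}

\subjclass[2020]{14B07, 14B05, 14F17}
\keywords{Du Bois singularities, deformation, finite flat dimension}
\maketitle

\section{Introduction}

A complex scheme has Du Bois singularities, or DB singularities for short, if its
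structure sheaf agrees with the zeroth graded piece $\DB X$ of the filtered de Rham
complex of \cite{DB81}. Steenbrink \cite{Ste81} singled out this condition in his
study of degenerations. It holds for rational singularities \cite{Kov99} and for log
canonical singularities \cite{KK10}, and so it appears throughout the moduli theory
of higher dimensional varieties.

For such applications one needs the condition to survive small deformations. Elkik
\cite{Elk78} proved this for rational singularities, and Kov\'acs and Schwede
\cite[Theorem 4.1]{KS16a} proved it for DB singularities. The purpose of this paper
is to give a simpler proof of their theorem.

\begin{mainthm}[Theorem \ref{thm.main}]
Let $H$ be an effective Cartier divisor on a scheme $X$ of finite type over $\bC$.
If $H$ is DB, then so is some open neighborhood of $H$ in $X$.
\end{mainthm}

The usual consequence for proper flat families is Corollary \ref{cor.families}.

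The case of isolated Gorenstein singularities is due to Ishii \cite{Ish86}, and the
argument of \cite{Kov00} applies when $X\setminus H$ is already known to be DB. The
general proof in \cite{KS16a} has three steps. First, one computes $\DB Y$ for a
general cyclic cover $Y\to X$, in order to twist the surjectivity given by Hodge
theory. Second, duality turns the twisted surjectivity into a local injectivity
theorem. Third, compatible hyperresolutions of $H$ and $X$ produce an auxiliary
complex between $\sO_H$ and $\DB H$, and one chases elements through two long exact
sequences, following Elkik. The injectivity theorem has since been extended or
reproved several times, either with cyclic covers \cite{KS16b,MSS17,Kov25,Nin26} or
with Saito's mixed Hodge modules \cite{MP22,CDO26}.

We keep the second step of Kov\'acs and Schwede, and their final appeal to Nakayama's
lemma. The other two steps are replaced by the following observations.

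\begin{enumerate}
\item \emph{No cover is needed.} The duality step only uses twists by very ample
line bundles. For a general hypersurface section $D$, the twist by $\sO_X(-D)$ is
already present in the Hodge theory of the pair $(X,D)$. See Proposition
\ref{prop.global}.
\item \emph{No auxiliary complex or diagram chase is needed.} Let
$\delta\colon N_X\to\sO_X$ be the homotopy kernel of $\sO_X\to\DB X$. If $H=V(f)$ is
DB, then $N_X$ maps to zero in $\sO_H$, just as the nilradical does when $H$ is
reduced. Hence $\delta$ is divisible by $f$, and Nakayama's lemma applies at once.
\end{enumerate}

The device behind (1), mapping compactly supported cohomology to the cohomology of an
ideal sheaf, is familiar from the theory of vanishing theorems; see \cite{EV92} and
\cite[1.7]{Fuj17}. For singular pairs it appears in \cite{KK10} and
\cite[Corollary 4.2]{Kov11}. In \cite{KS16b,MSS17} the latter result is applied on
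a cyclic cover, and our point is that it makes the cover unnecessary. The complex
$N_X[1]$ is the DB defect of \cite{Kov11}.

No result of \cite{KS16a}, and no later form of the injectivity theorem, is assumed.
The proof uses the existence and functoriality of $\DB X$, Deligne's Hodge theory,
Bertini's theorem, GAGA, and Serre's duality and vanishing theorems on $\bP^n$.

As an application of (2), we show in Theorem \ref{thm.flatdim} that the inclusion
$H\subseteq X$ may be replaced by any morphism of finite flat dimension. That section
is not needed for the Main Theorem.

\section{Preliminaries on DB singularities}

Schemes are separated and of finite type over $\bC$, but need not be reduced.
(Separatedness is no restriction in the Main Theorem, which is local.) An effective
Cartier divisor is a closed subscheme locally defined by one non-zero-divisor. We
omit push-forwards along closed immersions from the notation. Constant sheaves are
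taken in the analytic topology, and on proper schemes we identify algebraic and
analytic coherent cohomology by GAGA.

Every scheme $X$ has a \emph{hyperresolution} $\pi\colon X_\bullet\to X$; see
\cite{GNPP88} or \cite[Chapter 5]{PS08}, applied to $X_{\mathrm{red}}$. This is an
augmented semi-simplicial scheme with finitely many terms $X_k$, each smooth over
$\bC$ and proper over $X$, which satisfies cohomological descent:
$\sF\simeq\bR\pi_*\pi^{-1}\sF$ for every sheaf $\sF$ of $\bC$-vector spaces on
$X^{\mathrm{an}}$. Pulling back functions gives a morphism
\[
\alpha_X\colon\sO_X\longrightarrow\DB X:=\bR\pi_*\sO_{X_\bullet}
\]
in $\Db(X)$. By \cite{DB81} and \cite[Expos\'e V]{GNPP88}, it is independent of
$\pi$ and compatible with restriction to open subsets, and every morphism
$g\colon Y\to X$ induces a commutative square
\begin{equation}\label{eq.square}
\vcenter{\xymatrix{
\sO_X\ar[r]^-{\alpha_X}\ar[d] & \DB X\ar[d]\\
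\bR g_*\sO_Y\ar[r]^-{\bR g_*\alpha_Y} & \bR g_*\DB Y.
}}
\end{equation}

\begin{definition}
Complete $\alpha_X$ to an exact triangle in $\Db(X)$,
\begin{equation}\label{eq.triangle}
N_X\xrightarrow{\ \delta\ }\sO_X\xrightarrow{\ \alpha_X\ }\DB X\xrightarrow{\ +1\ }.
\end{equation}
The scheme $X$ is \emph{DB at $x$} if $\alpha_X$ is a quasi-isomorphism at $x$, that
is, if $(N_X)_x\simeq0$. It is \emph{DB} if this holds at every point.
\end{definition}

Since $N_X$ has bounded coherent cohomology, the DB locus is open.

Our only input from Hodge theory is the following consequence of Deligne's
degeneration theorem for relative cohomology.

\begin{theorem}[Deligne]\label{thm.deligne}
Let $X_\bullet$ be a semi-simplicial scheme with finitely many terms, all smooth and
proper. Let $D_\bullet\subseteq X_\bullet$ be a semi-simplicial subscheme such that
each $D_k$ is a smooth, possibly empty, divisor in $X_k$. Set
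$\bC_{X_\bullet,D_\bullet}=\ker(\bC_{X_\bullet}\to\bC_{D_\bullet})$. Then the
inclusion of this sheaf in $\sO_{X_\bullet}(-D_\bullet)$ induces surjections
\[
H^i(X_\bullet,\bC_{X_\bullet,D_\bullet})\twoheadrightarrow
H^i(X_\bullet,\sO_{X_\bullet}(-D_\bullet))\qquad\text{for all }i.
\]
\end{theorem}

\begin{proof}
The complex $K^\bullet=\ker(\Omega^\bullet_{X_\bullet}\to\Omega^\bullet_{D_\bullet})$
resolves $\bC_{X_\bullet,D_\bullet}$, and $K^0=\sO_{X_\bullet}(-D_\bullet)$. So the
map in question is an edge map of the spectral sequence
\[
E_1^{p,q}=H^q(X_\bullet,K^p)\Longrightarrow
H^{p+q}(X_\bullet,\bC_{X_\bullet,D_\bullet}).
\]
This degenerates at $E_1$ by \cite[\S8.1 and 8.3.8]{Del74}; see also
\cite[\S5.5]{PS08}.
\end{proof}

\begin{remark}
This degeneration is a formal consequence of the Hodge theory of $X_\bullet$ and
$D_\bullet$ separately. Let $r^i\colon H^i(X_\bullet,\bC)\to H^i(D_\bullet,\bC)$ be
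the restriction. As a morphism of mixed Hodge structures it is strict for the Hodge
filtration, and its graded pieces are the restrictions
$r^{p,q}\colon H^q(X_\bullet,\Omega^p)\to H^q(D_\bullet,\Omega^p)$ with $p+q=i$. Thus
\[
\sum_{p+q=i}\bigl(\dim\ker r^{p,q}+\dim\coker r^{p,q-1}\bigr)
=\dim\ker r^i+\dim\coker r^{i-1}.
\]
The left side is $\sum_{p+q=i}\dim E_1^{p,q}$, and the right side is the dimension of
the abutment.
\end{remark}

\section{The key surjectivity}

We first apply Theorem \ref{thm.deligne} to a general hypersurface section.

\begin{proposition}\label{prop.global}
Let $X\subseteq\bP^n$ be a closed subscheme. For all $m\geq1$ and all $i$, the map
$\bH^i(X,N_X(-m))\to H^i(X,\sO_X(-m))$ induced by $\delta$ is injective.
\end{proposition}

\begin{proof}
Fix a hyperresolution $\pi\colon X_\bullet\to X$, and let $s$ be a general form of
degree $m$. By Bertini's theorem, $\pi^*s$ cuts out a smooth divisor $D_k$ on each
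$X_k$. Let $j\colon U\to X$ be the open set where $s\neq0$, and define
$j_!\bC_U\to\sO_X(-m)$ by $1\mapsto s^{-1}$. On $X_\bullet$ we have
$\pi^{-1}j_!\bC_U=\bC_{X_\bullet,D_\bullet}$, and multiplication by $\pi^*s$
identifies $\pi^*\sO_X(-m)$ with $\sO_{X_\bullet}(-D_\bullet)$, sending $s^{-1}$ to
$1$. So pulling back gives a commutative square
\[
\xymatrix{
H^i(X,j_!\bC_U)\ar[r]\ar[d]_{\simeq} & H^i(X,\sO_X(-m))\ar[d]\\
H^i(X_\bullet,\bC_{X_\bullet,D_\bullet})\ar@{->>}[r] &
H^i(X_\bullet,\pi^*\sO_X(-m)).
}
\]
The left map is bijective by cohomological descent, and the bottom map is surjective
by Theorem \ref{thm.deligne}. Hence the right map is surjective for every $i$. By the
projection formula, it is the map $H^i(X,\sO_X(-m))\to\bH^i(X,\DB X(-m))$ induced by
$\alpha_X$. The long exact sequence of \eqref{eq.triangle}, twisted by $\sO_X(-m)$,
gives the claim.
\end{proof}

Next we dualize, as in \cite{KS16a}. Let $P$ be $\bP^n$ or $\bA^n$, and let
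$X\subseteq P$ be a closed subscheme. For $G\in\Db(X)$ put
\[
\sE^q(G)=\mathscr{E}\!\mathit{xt}^q_{\sO_P}(G,\omega_P).
\]
These sheaves are coherent. Since $P$ is smooth, $G$ is a perfect complex on $P$.
So only finitely many $\sE^q(G)$ are non-zero, and $G$ is its own double dual. In
particular,
\begin{equation}\label{eq.detect}
\sE^q(G)_x=0\ \text{ for all }q\quad\Longrightarrow\quad G_x\simeq0.
\end{equation}

\begin{theorem}\label{thm.key}
The map $\sE^q(\delta)\colon\sE^q(\sO_X)\to\sE^q(N_X)$ is surjective for every $q$.
\end{theorem}

\begin{proof}
The affine case follows by restriction from the scheme-theoretic closure of $X$ in
$\bP^n$, so let $P=\bP^n$. For $G\in\Db(X)$ and $m\gg0$, Serre vanishing and Serre
duality \cite[III.5]{Har66} give natural isomorphisms
\[
H^0(P,\sE^q(G)(m))\simeq\Ext^q_P(G(-m),\omega_P)\simeq\bH^{n-q}(X,G(-m))^\vee .
\]
Thus Proposition \ref{prop.global} says that $\sE^q(\sO_X)(m)\to\sE^q(N_X)(m)$ is
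surjective on global sections for $m\gg0$. The target is globally generated for
$m\gg0$, so the map of sheaves is surjective.
\end{proof}

\begin{remark}
By \eqref{eq.triangle}, Theorem \ref{thm.key} is equivalent to the injectivity of all
the maps $\sE^q(\DB X)\to\sE^q(\sO_X)$. So we have reproved
\cite[Theorem 3.3]{KS16a}, together with its extension to non-reduced schemes in
\cite[Lemma 3.2]{MSS17}.
\end{remark}

\section{Deformation of DB singularities}

\begin{theorem}\label{thm.main}
Let $H$ be an effective Cartier divisor on a scheme $X$ of finite type over $\bC$.
If $H$ is DB, then so is some open neighborhood of $H$ in $X$.
\end{theorem}

\begin{proof}
The DB locus is open, so it is enough to show that $(N_X)_x\simeq0$ for each
$x\in H$. We may assume that $X$ is closed in $\bA^n$ and that $H$ is cut out in $X$
by a polynomial $f$ which is a non-zero-divisor on $\sO_X$.

By \eqref{eq.square}, the composition
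$N_X\xrightarrow{\delta}\sO_X\to\sO_H\xrightarrow{\alpha_H}\DB H$ factors through
$\alpha_X\circ\delta=0$. Since $\alpha_H$ is an isomorphism, $N_X\to\sO_X\to\sO_H$ is
zero. Applying $\Hom(N_X,-)$ to the exact triangle
\[
\sO_X\xrightarrow{\ f\ }\sO_X\longrightarrow\sO_H\xrightarrow{\ +1\ }
\]
shows that $\delta=f\delta'$ for some $\delta'\colon N_X\to\sO_X$.

Therefore $\sE^q(\delta)=f\cdot\sE^q(\delta')$ has image in $f\cdot\sE^q(N_X)$. It is
surjective by Theorem \ref{thm.key}, so $\sE^q(N_X)=f\cdot\sE^q(N_X)$. As $f$
vanishes at $x$, Nakayama's lemma gives $\sE^q(N_X)_x=0$ for all $q$. By
\eqref{eq.detect}, $(N_X)_x\simeq0$.
\end{proof}

The statement for families follows as in \cite[Corollary 4.2]{KS16a}, by the standard
argument on general fibers (cf.\ \cite[proof of Theorem 12.8]{Kol95}).

\begin{corollary}\label{cor.families}
Let $X\to B$ be a proper flat morphism to a smooth curve. If the fiber over a closed
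point $b$ is DB, then so are the fibers over all closed points in a neighborhood of
$b$.
\end{corollary}

\begin{proof}
The non-DB locus of $X$ has closed image in $B$, and this image misses $b$ by Theorem
\ref{thm.main}. After shrinking $B$ we may assume that $X$ is DB. Fix a
hyperresolution $X_\bullet\to X$. By generic smoothness, for all but finitely many
closed points $t\in B$ each $(X_k)_t$ is a smooth divisor in $X_k$, and these
divisors form a hyperresolution of $X_t$. We obtain a morphism of exact triangles
\[
\xymatrix@R=16pt{
\sO_X(-X_t)\ar[r]\ar[d] & \sO_X\ar[r]\ar[d] & \sO_{X_t}\ar[r]^-{+1}\ar[d] & \\
\DB X(-X_t)\ar[r] & \DB X\ar[r] & \DB{X_t}\ar[r]^-{+1} &
}
\]
The first two vertical maps are isomorphisms, hence so is the third.
\end{proof}

\section{Application to morphisms of finite flat dimension}

The vanishing of $N_X\to\sO_H$ in the proof of Theorem \ref{thm.main} did not use
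that $H$ is a divisor. This leads to a more general statement, which we have not seen
in the literature. It contains both Theorem \ref{thm.main} and the known descent of
the DB property along faithfully flat maps (see \cite{GM22}). It also applies to
every closed subscheme whose ideal has finite projective dimension.

\begin{theorem}\label{thm.flatdim}
Let $g\colon Y\to X$ be a morphism, $y\in Y$ a closed point and $x=g(y)$. Assume that
$S=\sO_{Y,y}$ has finite flat dimension over $R=\sO_{X,x}$. If $Y$ is DB at $y$, then
$X$ is DB at $x$.
\end{theorem}

\begin{proof}
We may assume that $X$ is closed in $\bA^n$ and that $Y$ is affine and DB. Let $\fm$
be the maximal ideal of $R$, and put $\kappa=R/\fm$ and $N=(N_X)_x$. By
\eqref{eq.square}, the composition $N\to R\to S$ is zero in the derived category of
$R$. So for every $i$ the composition
\begin{equation}\label{eq.ext}
\Ext^i_R(\kappa,N)\longrightarrow\Ext^i_R(\kappa,R)\longrightarrow\Ext^i_R(\kappa,S)
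\end{equation}
is zero.

The second map in \eqref{eq.ext} is injective. Indeed, resolving $\kappa$ by finite
free modules and $S$ by a bounded complex of flat modules gives the standard
isomorphism (cf.\ \cite{Fox77})
\[
\bR\!\Hom_R(\kappa,S)\simeq\bR\!\Hom_R(\kappa,R)\otimes^{\mathbf L}_RS.
\]
The object $\bR\!\Hom_R(\kappa,R)$ is represented by a complex of $\kappa$-vector
spaces, so it is a direct sum of shifts of $\kappa$. On each summand our map is
induced by $\kappa\to\kappa\otimes^{\mathbf L}_RS$, which is injective on cohomology
because $S/\fm S\neq0$.

Now suppose that $N\not\simeq0$. By local duality over $\sO_{\bA^n,x}$, Theorem
\ref{thm.key} says that all the maps $\bH^i_\fm(N)\to H^i_\fm(R)$ are injective, and
\eqref{eq.detect} says that some $\bH^i_\fm(N)$ is non-zero. Take the least such $i$.
Since $\bR\!\Hom_R(\kappa,N)\simeq\bR\!\Hom_R(\kappa,\bR\Gamma_\fm N)$, the natural
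map identifies $\Ext^i_R(\kappa,N)$ with the socle of $\bH^i_\fm(N)$, which is
non-zero. This socle injects into $H^i_\fm(R)$, by a map that factors through
$\Ext^i_R(\kappa,R)$. So the first map in \eqref{eq.ext} is injective as well, and
its source is non-zero. This contradicts the vanishing of the composition.
\end{proof}

\end{document}
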